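\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\kat}[1]{\text{\textbf{\textsl{#1\/}}}}
\newcommand{\lin}{\kat{lin}}
\newcommand{\linpm}{\lin^{\pm}}
\newcommand{\linK}{\lin^{\K}_m}
\newcommand{\vect}{\kat{vect}}
\newcommand{\free}{\kat{free}}
\newcommand{\Mod}{\kat{Mod}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\spanto}{\rightsquigarrow}
\newcommand{\basis}{\mathbf{u}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
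\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pari}{par}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{para}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{para}{\normalfont\bfseries #1}\normalfont}{\end{para}}

\begin{document}

\title{Cancellation in objective linear algebra,\\ and cardinality as a localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the kernel of the signed cardinality functor of Kock and M\o ller: a span has cardinality zero if and only if it factors through a groupoid with no orientable component. Cardinality is moreover the $\infty$-categorical localisation that discards these groupoids. The second result extends to $\pi$-finite spaces, to phases in any abelian group with torsion, and to the sphere spectrum. For the first we find exactly which groups of phases and which truncation levels are allowed.
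\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

{\em Signs.} Objective linear algebra replaces matrices by spans of finite groupoids, and recovers numbers by taking cardinality \cite{BHW,GKT}. Kock and M\o ller \cite{KM} brought negative numbers into this theory by working over $\P=B\{\pm1\}$, so that each arrow of a groupoid is even or odd. Spans over $\P$ form a category $\linpm$. A component of a groupoid $X$ over $\P$ is {\em orientable} if all its automorphisms are even, and $X^\circ\subset X$ denotes the union of the orientable components. Their main result is that there is a cardinality functor
\[
\norm{-}:\linpm\longrightarrow\vect_\Q,\qquad X\longmapsto\Q_{\pi_0X^\circ},
\]
to finite-dimensional vector spaces, that it is the only extension of the sign representation preserving homotopy sums, and that it takes top exterior powers to determinants.

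{\em Cancellation.} This turns objective identities into numerical ones, but does not say how much is lost on the way. Kock and M\o ller single out the general study of cancellation as an open direction \cite[Section 1.4]{KM}. They also express the hope that the cancellations in Zeilberger's proofs of matrix identities \cite{Zeilberger} are accounted for by non-orientable groupoids \cite[Section 4.4]{KM}.

Call a groupoid over $\P$ {\em null} if it has no orientable component, and call a span {\em null} if it factors through a null groupoid. Null spans have cardinality zero. There seem to be other reasons for vanishing too. The scalar with positive part $BC_2\sqcup BC_3\sqcup B\Sigma_3$ and negative part a point has cardinality $\frac12+\frac13+\frac16-1=0$, and no sign-reversing involution can account for this.

\subsection{Contributions}

{\em The kernel.} We show that non-orientability is nevertheless the only reason.

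\begin{thmA}
A span in $\linpm$ has cardinality zero if and only if it is null. If it has cardinality zero and its source and target are orientable, then it factors through a finite sum of exterior squares $\Lambda^2BG$, for finite groups $G$.
\end{thmA}

In this sense every cancellation is an instance of $v\wedge v=0$. The factorisation is an equivalence of spans, with nothing added to either side.

{\em The universal property.} The characterisation of cardinality in \cite{KM} is among functors that preserve homotopy sums and take values in rational vector spaces. We prove a characterisation among all functors.

\begin{thmB}
Cardinality exhibits $\vect_\Q$ as the $\infty$-categorical localisation of $\linpm$ at the inclusions $X^\circ\to X$. In particular, a functor from $\linpm$ to an arbitrary $\infty$-category factors through cardinality if and only if it inverts these inclusions, and the factorisation is then unique.
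\end{thmB}

So discarding non-orientable components already forces subtraction, division by all positive integers, the formula $\norm{BG}=1/\#G$, and the vanishing of all higher homotopies.

{\em The range of validity.} It is proposed in \cite[Section 1.4]{KM} to replace $\P$ by $B\Gamma$, for an abelian group $\Gamma$ of phases, or by the zero-component $\Sph_0$ of the sphere spectrum. We treat both, and allow $m$-finite spaces for any $1\le m\le\infty$ in place of groupoids.
\begin{itemize}
\item Theorem~\ref{thm:loc} computes the localisation for $\Sph_0$ and for every $\Gamma$ with torsion, for all $m$. For $\Sph_0$ it is $\vect_\Q$. For a group of roots of unity $\mu\neq1$ it is $\vect_{\Q(\mu)}$, so that $\Q/\Z$ produces the maximal cyclotomic field. (If $\Gamma$ is torsion-free there is nothing to invert.)
\item For $\Gamma$ with torsion, the first assertion of Theorem A holds over $B\Gamma$ if and only if $m=1$ and $\Gamma$ has exactly one subgroup of prime order (Theorems~\ref{thm:exact} and~\ref{thm:sharp}). In every case, two spans have equal cardinality if and only if they become equivalent after adding null spans (Theorem~\ref{thm:stable}).
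\item The null groupoids in Theorem A cannot be bounded: their automorphism groups have to contain every finite group (Proposition~\ref{prop:allgroups}).
\end{itemize}

{\em Determinants.} It follows that an endo-span either has a null determinant or is invertible up to null spans. It follows also that a family of vanishing scalars factors through a null groupoid naturally in the parameter, even when no natural sign-reversing bijection exists.

\subsection{Related work}

Homotopy cardinality is described by Baez and Dolan \cite{BD}, and was made into a functor on spans in \cite{BHW,GKT}. In their sequel \cite{KM2}, Kock and M\o ller attach matrices over $\Q[\Gamma]$ to spans of groupoids over $B\Gamma$, for $\Gamma$ finite abelian, and prove functoriality. Our results go in the converse direction, from equalities of matrices to equivalences of spans.

We use Harpaz's universal property of spans \cite{Harpaz}, whose relevance to signed cardinality was pointed out by Ramzi (see \cite[Section 3.4]{KM}). The inductive calculation of cardinalities by looping in Lemma~\ref{lem:scalars} is familiar from rational higher semiadditive categories \cite{HL,CSY}. There, rationality and compatibility with homotopy sums are hypotheses; here they have to be deduced. Alternating powers in higher semiadditive categories are studied by Keidar and Ragimov \cite{KR}. Testing spans against a mapping-space functor, as in Proposition~\ref{prop:allgroups}, is an idea from generalised character theory \cite{HKR,Ragimov}.

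Comparing finite groups through permutation representations of equal degree, as we do for Theorem A, is an old device of group theory. Theorem~\ref{thm:sharp} has a numerical relative: vanishing sums of $n$th roots of unity always split into regular polygons precisely when $n$ has at most two prime divisors (see \cite{LL}). For groupoids only one prime is allowed.

\subsection{Outlook}

The factorisations in Theorem A depend on choices, and take the numerical identity as input. They confirm the hope of \cite{KM} as an existence statement, but do not give new proofs of Zeilberger's identities. We give a canonical factorisation only for the Cayley--Hamilton theorem. We do not know whether Theorem A holds for groupoids over $\Sph_0$, and we do not treat infinite groupoids.

\subsection{Organisation of the paper}

Section 2 fixes the setting and constructs the null spans on which everything else depends. Section 3 proves the main theorems. Section 4 returns to signs, and applies the theorems to determinants and matrix identities.

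\section{Linear algebra}

\subsection{Spans with phases}

`Space' means $\infty$-groupoid, and all fibres, pullbacks and quotients are homotopy ones. Fix $1\le m\le\infty$. A space is {\em $m$-finite} if it has finitely many components and finite homotopy groups, vanishing above degree $m$. For $m=\infty$ we require them to vanish above some degree. The cardinality of such a space is
\[
\norm S=\sum_{s\in\pi_0S}\ \prod_{k\ge1}\big(\#\pi_k(S,s)\big)^{(-1)^k}.
\]

\begin{blanko}{Phases.}
We fix a connected H-space $\K$, with (abelian) fundamental group $\Gamma$, and assume throughout:
\begin{quote}
$\Gamma$ has a subgroup of prime order, and for each such subgroup $H$ the inclusion $H\subset\Gamma$ is induced by a pointed map $BH\to\K$.
\end{quote}
This holds for $\K=B\Gamma$ whenever $\Gamma$ is abelian and not torsion-free. It holds for $\K=\Sph_0$ by translating the canonical map $B\Sigma_2\to\Omega^\infty\Sph$ to the zero-component.
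\end{blanko}

\begin{blanko}{Spans.}
Let $\ZZ$ be the $\infty$-category of $m$-finite spaces over $\K$, and $\linK$ its $\infty$-category of spans. We write $M:X\spanto Y$ for a span $X\leftarrow M\to Y$, and compose from right to left. A map $f:X\to Y$ in $\ZZ$ gives spans $f_!:X\spanto Y$ and $f^*:Y\spanto X$, which are transposes of each other. Disjoint union is a biproduct in $\linK$, and spans are added by disjoint union of apexes.

We put $\linpm=\lin^\P_1$. This is the category of \cite{KM}, where the object $X$ is written $\ZZ_{/X}$. We keep all higher cells, as in \cite[Section 3.4]{KM}; statements about the underlying bicategory or ordinary category follow by truncation.
\end{blanko}

\begin{blanko}{Plain spaces and scalars.}
A space equipped with the constant map to the base point of $\K$ is called {\em plain}. Ordinary maps and spans are regarded as maps and spans between plain spaces, using constant homotopies; this respects composition. A general span between plain spaces is an ordinary span with a map from its apex to $\Omega\K$. For $\gamma\in\Gamma$ and an ordinary span $M$, let $\gamma\cdot M$ be $M$ with the constant map at a loop representing $\gamma$.

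A {\em scalar} is a span $S:1\spanto1$. Each component of $S$ has a {\em phase} in $\pi_0\Omega\K=\Gamma$, and $S_\gamma$ denotes the union of the components of phase $\gamma$. We abbreviate $\gamma\cdot\id_1$ to $\gamma$.
\end{blanko}

\begin{blanko}{Null objects.}\label{null}
A component of $X\in\ZZ$ is {\em orientable} if its fundamental group maps trivially to $\Gamma$. We define $X^\circ$, null objects and null spans as in the introduction. The empty space is null. Null spans are closed under sums, and under composition with arbitrary spans.

For $X,Y\in\ZZ$, let $X*Y$ be $X\times Y$, mapped to $\K$ using the multiplication. Then $X*1\simeq X$. The functor $X*-$ preserves pullbacks and sums, so it induces a sum-preserving endofunctor of $\linK$. It preserves null objects: if a loop in $Y$ is nontrivial in $\Gamma$, then so is its product with a constant loop in $X$.
\end{blanko}

\subsection{Cardinality}

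A {\em homotopy sum} is a colimit indexed by an $m$-finite space. These exist in $\linK$ and are computed in $\ZZ$. Regarding a point of $\K$ as a space over $\K$ gives a functor $\K\to\linK$.

\begin{theorem}[{Harpaz \cite[Theorem 5.29]{Harpaz}}]\label{thm:Harpaz}
If $\DD$ is an $m$-semiadditive $\infty$-category, restriction is an equivalence from the $\infty$-category of functors $\linK\to\DD$ preserving homotopy sums to $\Fun(\K,\DD)$.
\end{theorem}

The extension of $\K\to\DD$ sends $X$ to the colimit of $X\to\K\to\DD$. Harpaz treats finite $m$; the case $m=\infty$ follows because $\lin^\K_\infty$ is the union of the $\linK$. The only targets we need are the category of modules over a $\Q$-algebra and the $\infty$-category $\Mod_E$ of right modules over a rational ring spectrum. These are $m$-semiadditive for all $m$ \cite[Section 4.4]{HL}.

\begin{blanko}{The ground ring.}\label{ring}
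For $H\subset\Gamma$ of prime order put $\nu_H=\sum_{h\in H}h$, and let
\[
R=\Q[\Gamma]/(\nu_H: H\text{ of prime order}).
\]
For $\Gamma=\mu_n$ we have $\Q[\Gamma]=\prod_{d\mid n}\Q(\mu_d)$. The element $\nu_H$ is zero in the factors where $H$ acts nontrivially, and invertible in the others, so $R=\Q(\mu_n)$. Passing to unions gives $R=\Q(\mu)$ for any group $\Gamma=\mu$ of roots of unity.
\end{blanko}

\begin{blanko}{The cardinality functor.}
{\em Cardinality} is the functor $\norm-$ from $\linK$ to ordinary $R$-modules that corresponds under Theorem~\ref{thm:Harpaz} to the action of $\Gamma$ on $R$. For connected $X$, the module $\norm X$ consists of the coinvariants of $\pi_1X$ in $R$. If $X$ is orientable this is $R$. Otherwise the image of $\pi_1X$ contains some $H$ of prime order, and the coinvariants vanish because $\nu_H=0$ acts on them as $\#H$. Hence $\norm X$ is free of rank $\#\pi_0X^\circ$, and we have a functor
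\[
\norm-:\linK\longrightarrow\free_R
\]
to finitely generated free modules. For $\linpm$ it is the functor of \cite[Section 3]{KM}.
\end{blanko}

\subsection{Wreath products}

Let $H\subset\Gamma$ have prime order. For an $m$-finite space $Y$, let $Y\wr H$ be the quotient of $Y^H$ by the action $\tau_h(y)_k=y_{hk}$, with structure map $Y\wr H\to BH\to\K$. It is $m$-finite since $m\ge1$. If $Y$ is connected, then $Y\wr H$ is connected and its fundamental group surjects onto $H$, so it is null. For $\K=\P$ it is the exterior square $\Lambda^2Y$ of \cite{KM}.

\begin{lemma}\label{lem:wreath}
Let $U$ and $Y$ be plain, and let $f_h:U\to Y$ $(h\in H)$ be any ordinary maps. Then the span
\[
\sum_{h\in H}h\cdot(f_h)_!\ :\ U\spanto Y
\]
factors through $Y\wr H$. In particular it is null if $Y$ is connected.
\end{lemma}

\begin{proof}
We may calculate over $BH$ and then compose with $BH\to\K$. The quotient map $q:Y^H\to Y\wr H$ is the inclusion of the fibre over the base point of $BH$, so its source is plain. Its pullback along itself is $Y^H\times H$. On the summand indexed by $h$ the two projections are $\id$ and $\tau_h$, and the homotopy between their composites with $q$ lies over the loop $h$. Thus
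\[
q^*q_!\simeq\sum_{h\in H}h\cdot(\tau_h)_!.
\]
Let $f=(f_h)_h:U\to Y^H$, and let $\ev:Y^H\to Y$ be evaluation at the neutral element. Then $\ev\circ\tau_h\circ f=f_h$, so the given span is $(\ev_!q^*)\circ(q_!f_!)$.
\end{proof}

\section{Cancellation}

\subsection{Functors that kill null objects}

Call a functor $F$ from $\linK$ to an ordinary category with finite biproducts {\em cancelling} if it preserves finite sums and sends null objects to zero objects. Such a functor preserves addition of spans and sends null spans to zero. Cardinality is cancelling. If $F$ is cancelling, then so is $F(X*-)$ by \ref{null}, and so is the composite of $F$ with transposition, taking values in the opposite category.

In this subsection $F$ is any cancelling functor.

\begin{lemma}\label{lem:plain}
Let $Y$ be plain and connected, with ordinary maps $i:1\to Y$ and $r:Y\to1$. Then $F(i_!)$ and $F(r_!)$ are mutually inverse, and so are $F(i^*)$ and $F(r^*)$.
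\end{lemma}

\begin{proof}
Choose $H$ of prime order, and put $c=ir$ and $K=\sum_{h\in H\setminus\{1\}}h\cdot c_!$. By Lemma~\ref{lem:wreath}, both $\id_Y+K$ and $K+c_!$ are null. Therefore
\[
F(\id_Y)=F(\id_Y+K+c_!)=F(c_!).
\]
Since $ri=\id$, this proves the first claim. The second follows by transposition.
\end{proof}

\begin{lemma}\label{lem:scalars}
The semiring $\End(F1)$ is a ring, and $\gamma\mapsto F(\gamma)$ extends to a ring homomorphism $R\to\End(F1)$. For every scalar $S$ we have
\[
F(S)=\sum_{\gamma\in\Gamma}\norm{S_\gamma}\,F(\gamma),
\]
where $\norm{S_\gamma}$ is the cardinality of the underlying space.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:wreath} with $U=Y=1$ gives $\sum_{h\in H}F(h)=0$ for every $H$ of prime order. So the identity has an additive inverse, and $\End(F1)$ is a ring.

For $Y$, $i$, $r$ as in Lemma~\ref{lem:plain}, the spans $r_!r^*$ and $i^*i_!$ are the ordinary scalars with apexes $Y$ and $\Omega Y$. By that lemma their images under $F$ are mutually inverse. Taking $Y=BC_n$ shows that each positive integer $n$ is invertible in $\End(F1)$, which gives the homomorphism from $R$. Since $\norm Y=\norm{\Omega Y}^{-1}$, induction on the truncation level, starting from finite sets, gives $F(S)=\norm S$ for all ordinary scalars.

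In general we may assume by additivity that the apex is connected, say of phase $\gamma$. The scalar is then $r'_!r^*$, where $Y$ is the apex regarded as a plain space, and $r':Y\to1$ is the map in $\ZZ$ determined by the given map $Y\to\Omega\K$. We have $r'_!i_!\simeq\gamma$, so
\[
F(r'_!r^*)=F(r'_!i_!r_!r^*)=F(\gamma)\,\norm Y.\qedhere
\]
\end{proof}

Over $B\Gamma$ an orientable object is equivalent to a plain one, so the next lemma is contained in Lemma~\ref{lem:plain}. Over a general $\K$ it needs a further argument.

\begin{lemma}\label{lem:orientable}
If $X$ is connected and orientable, then $F(X)\cong F(1)$.
\end{lemma}

\begin{proof}
Let $Y$ be the underlying space of $X$, made plain, and choose $i$ and $r$ as before. The projection $p=X*r:X*Y\to X$ has two sections in $\ZZ$, namely $j=X*i$ and the diagonal $\Delta$. Lemma~\ref{lem:plain} for $F(X*-)$ shows that $F(p_!)$ is invertible, so $F(\Delta_!)=F(j_!)$. Hence
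\[
F(j^*\Delta_!)=F(j^*j_!)=F\big(X*(i^*i_!)\big),
\]
which is invertible by Lemma~\ref{lem:scalars} for $F(X*-)$.

The pullback of $\Delta$ and $j$ is a fibre of the identity map $X\to Y$. It is contractible, hence equivalent to $1$ in $\ZZ$. Its two maps to $X$ agree, since $\Delta$ and $j$ are both sections of $p$. So $j^*\Delta_!\simeq x_!x^*$ for some $x:1\to X$ in $\ZZ$, and $F(x_!)F(x^*)$ is invertible.

In the other order, $x^*x_!$ is a scalar with apex $\Omega X$, all of whose phases are trivial because $X$ is orientable. By Lemma~\ref{lem:scalars}, $F(x^*)F(x_!)=\norm{\Omega X}$ is invertible too. Thus $F(x_!)$ is an isomorphism.
\end{proof}

\subsection{Spans of equal cardinality}

For parallel spans, write $M\equiv M'$ if $M+J\simeq M'+J'$ for some null spans $J$ and $J'$. By \ref{null} this is an equivalence relation compatible with addition and composition. Let $\QQ_0$ be the ordinary category with the objects of $\linK$ and with the classes of spans as morphisms. It has finite biproducts. The quotient functor $\linK\to\QQ_0$ is cancelling, and every cancelling functor factors uniquely through it.

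\begin{theorem}\label{thm:stable}
Cardinality induces an equivalence $\QQ_0\simeq\free_R$. In particular cardinality is full, and $\norm M=\norm{M'}$ if and only if $M\equiv M'$.
\end{theorem}

\begin{proof}
Apply the preceding lemmas to the quotient functor. By Lemma~\ref{lem:orientable}, every object of $\QQ_0$ is a finite sum of copies of $1$. By Lemma~\ref{lem:scalars} there is a homomorphism $R\to\End_{\QQ_0}(1)$ whose image contains every scalar, so it is surjective. Its composite with cardinality is the identity of $R$, so it is bijective. The induced functor $\QQ_0\to\free_R$ preserves biproducts, and is therefore fully faithful and essentially surjective.
\end{proof}

\subsection{Spans of cardinality zero}

For a span $M$ of cardinality zero, Theorem~\ref{thm:stable} gives only that $M+J$ is null for some null $J$. We now remove $J$. Theorem A is the case $\Gamma=\{\pm1\}$ of the following.

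\begin{theorem}\label{thm:exact}
Let $m=1$ and $\K=B\Gamma$, where $\Gamma$ has exactly one subgroup $H$ of prime order. Then every span $M:X\spanto Y$ of cardinality zero is null. If $X$ and $Y$ are orientable, it factors through a finite sum of groupoids $Z\wr H$ with $Z$ connected.
\end{theorem}

\begin{proof}
The span is the sum of its blocks, indexed by $\pi_0X\times\pi_0Y$, and each block has cardinality zero. A block with non-orientable source or target factors through that source or target. So we may assume $X$ and $Y$ connected and orientable, and then, up to equivalence, plain.

Since $\Omega\K=\Gamma$ is discrete, $M=\sum_\gamma\gamma\cdot M_\gamma$ for ordinary spans $M_\gamma$, almost all empty. Let $a_\gamma\in\Q$ be the cardinality of the apex of $M_\gamma$. Composing $M$ with $(X\to1)^*$ and $(Y\to1)_!$ gives a scalar of cardinality zero with the same apex and phases. By Lemma~\ref{lem:scalars}, $\sum_\gamma a_\gamma\gamma$ lies in the ideal $\nu_H\Q[\Gamma]$. This says that $a_\gamma$ is constant on each coset of $H$. Treating the cosets separately, and composing with a span $\gamma\cdot\id_Y$, we reduce to
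\[
M=\sum_{h\in H}h\cdot M_h,
\]
where all the apexes $M_h$ have the same cardinality $a>0$.

Let $G$ be the product of the fundamental groups of all the components of all the $M_h$. There are faithful functors $M_h\to BG$. Together with the legs of the spans, they give faithful functors
\[
M_h\longrightarrow U:=X\times Y\times BG.
\]
A faithful functor has discrete fibres, so these are finite coverings of the connected groupoid $U$. They all have the same degree $d=a/\norm U$. Hence there are functors $\kappa_h:U\to B\Sigma_d$ and equivalences over $U$
\[
M_h\simeq U\times_{B\Sigma_d}B\Sigma_{d-1},
\]
the pullback being taken along $\kappa_h$. Put
\[
Z=Y\times B\Sigma_d,\qquad f_h=(\pr_Y,\kappa_h):U\to Z,\qquad
P=\big(Z\leftarrow Y\times B\Sigma_{d-1}\to Y\big).
\]
The ordinary span $P\circ(f_h)_!\circ\pr_X^*$ has the above pullback as its apex, with legs induced by the projections of $U$. It is therefore equivalent to $M_h$, and
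\[
M\simeq P\circ\Big(\sum_{h\in H}h\cdot(f_h)_!\Big)\circ\pr_X^*.
\]
The groupoid $Z$ is connected, and the middle factor passes through $Z\wr H$ by Lemma~\ref{lem:wreath}.
\end{proof}

\begin{blanko}{Example: $\frac12+\frac12-1=0$.}
We have $\Lambda^2BC_2=BD$, where $D$ is the dihedral group of order $8$ with even subgroup $C_2\times C_2$. Let $K=1\times C_2$, and consider the composite
\[
1\leftarrow BK\to BD\leftarrow BK\to1.
\]
Its apex has a component for each double coset $KgK$, with automorphism group $K\cap gKg^{-1}$ and with sign the parity of $g$. There are two even double cosets, each with group $C_2$, and one odd double coset, with trivial group.
\end{blanko}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $\K=B\Gamma$. If $\Gamma$ has two distinct subgroups of prime order, or if $m\ge2$, then there is a scalar of cardinality zero which is not null.
\end{theorem}

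\begin{proof}
Splitting a factorisation into components, we see that a null scalar is a sum of scalars
\[
T=U\times_NV,\qquad\text{composites of }\ 1\leftarrow U\to N\leftarrow V\to1,
\]
with $U$, $V$, $N$ connected and $N$ null. Call these {\em pieces}. The fibre sequence $\Omega N\to T\to U\times V$ identifies $\pi_0T$ with the set of orbits of $\pi_1U\times\pi_1V$ on $\pi_1N$, and the stabilisers with the images of the fundamental groups of $T$. The orbit of $g$ has phase $\gamma_0\chi(g)$, where $\chi:\pi_1N\to\Gamma$ is induced by the structure map and $\gamma_0$ is a constant. It follows that:
\begin{enumerate}
\item[(a)] the phases occurring in a piece form a coset of a nontrivial finite subgroup of $\Gamma$;
\item[(b)] if all components of a piece are simply connected, then the action is free, so every phase that occurs has the same number of components.
\end{enumerate}

Suppose $H\ne H'$ are subgroups of prime orders $p$ and $p'$. Define $S$ by $S_1=1$, by $S_\gamma=BC_2$ for the other elements of $H\cup H'$, and by $S_\gamma=\emptyset$ elsewhere. Its cardinality is $\frac12(\nu_H+\nu_{H'})=0$. Each nonempty $S_\gamma$ is connected. So if $S$ were null, (a) would give a partition of $H\cup H'$ into cosets of nontrivial subgroups of $HH'$, which we could refine to cosets of subgroups of prime order. If $p=p'$ this is impossible, as $p$ does not divide $2p-1$. If $p\ne p'$, the only such cosets inside $H\cup H'$ are $H$ and $H'$, and they overlap.

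Suppose $m\ge2$, and choose $H$ of prime order. Let $S_1$ be the Eilenberg--Mac Lane space $B^2C_2$, of cardinality $2$. Let $S_\gamma$ consist of two points for $\gamma\in H\setminus\{1\}$, and be empty for $\gamma\notin H$. The cardinality of $S$ is $2\nu_H=0$. If $S$ were null, then by (a) every piece would contain a component of phase $1$, so $S$ would be a single piece. This contradicts (b).
\end{proof}

\begin{prop}\label{prop:allgroups}
Let $\NN$ be a class of null objects of $\linpm$. Suppose any two scalars of equal cardinality become equivalent after adding scalars that factor through finite sums of members of $\NN$. Then every finite group embeds in an automorphism group of a member of $\NN$.
\end{prop}

\begin{proof}
Suppose $G$ does not embed. Enlarging it to an alternating group, we may assume it is simple. Put $\Theta X=\Map(BG,X)$, mapped to $\P$ through evaluation at the base point. The functor $\Theta$ preserves pullbacks, sums and the object $1$, so it acts on $\linpm$. For $N\in\NN$, every homomorphism from $G$ to an automorphism group of $N$ is trivial, so $\Theta N\simeq N$ and $\norm{\Theta N}=0$. The hypothesis thus implies that $\norm{\Theta S}$ depends only on $\norm S$, for scalars $S$.

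Now the ordinary scalars $1$ and $\#G\cdot BG$ (a sum of $\#G$ copies) both have cardinality $1$. After applying $\Theta$ their cardinalities are $1$ and $\#\Hom(G,G)\ge2$, a contradiction.
\end{proof}

\subsection{The universal property of the cardinality functor}

Let $W$ be the class of morphisms in $\linK$ equivalent to an inclusion $X\to X\sqcup N$ with $N$ null. By two-out-of-three, a functor inverts $W$ if and only if it inverts all the inclusions $X^\circ\to X$. Theorem~\ref{thm:stable} will give the homotopy category of the localisation. It remains to calculate the higher homotopy groups of its mapping spaces.

\begin{blanko}{Standard facts.}\label{facts}
For a connective ring spectrum $E$, let $\free_E\subset\Mod_E$ be the full subcategory on the modules $E^n$, $n\ge0$. We use the following.
\begin{enumerate}
\item[(1)] Localisation of $\infty$-categories, at classes containing the identities, commutes with finite products and with passage to homotopy categories. An adjunction descends to the localisations if both functors preserve the classes \cite[Section 7.1]{Cisinski}.
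\item[(2)] In a semiadditive $\infty$-category with additive homotopy category, each object $P$ has a connective endomorphism ring spectrum $E$, naturally for sum-preserving functors. If every object is a finite sum of copies of $P$, the category is equivalent to $\free_E$. See \cite{GGN}, \cite[Section C.1.5]{SAG} and \cite[Theorem 7.1.2.1]{HA}.
\item[(3)] Given a ring spectrum and a set of central elements of degree zero in its homotopy ring, there is a universal ring map inverting them. On homotopy groups it is the algebraic localisation \cite[Section 7.2.3]{HA}.
\end{enumerate}
Also, for a diagram of rational spectra indexed by an $m$-finite space $T$, we have
\begin{equation}\label{eq:colim}
\pi_*\colim_{t\in T}P_t\ \cong\ \colim_{t\in T}\pi_*P_t,
\end{equation}
because $T$ has no higher homology with coefficients in a rational local system.
\end{blanko}

\begin{blanko}{The ground ring spectrum.}
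Since $\K$ is an H-space, $\Omega\K$ is homotopy commutative, so the group ring $\Sph[\Omega\K]$ has graded commutative homotopy ring. Let $E$ be obtained from it by inverting the positive integers and the elements $\#H-\nu_H$, for $H$ of prime order. As $\nu_H/\#H$ is idempotent, inverting $\#H-\nu_H$ amounts to killing $\nu_H$. Thus
\[
\pi_*E=H_*(\Omega\K;\Q)\otimes_{\Q[\Gamma]}R.
\]
If the higher homotopy groups of $\K$ are finite, then $E$ is the ordinary ring $R$.
\end{blanko}

\begin{theorem}\label{thm:loc}
There is an equivalence of $\infty$-categories
\[
\linK[W^{-1}]\simeq\free_E,
\]
given on homotopy categories by cardinality.
\end{theorem}

\begin{proof}
Write $L:\linK\to\QQ$ for the localisation.

{\em The comparison functor.} The canonical map $\eta:\Sph[\Omega\K]\to E$ determines a functor $\K\to\Mod_E$ with value $E$ at the base point. Let $\Phi:\linK\to\Mod_E$ be its extension by Theorem~\ref{thm:Harpaz}. By \eqref{eq:colim}, $\Phi$ sends null objects to $0$ and connected orientable objects to $E$, and $\pi_0\Phi$ is cardinality. So $\Phi\simeq\bar\Phi L$ for a functor $\bar\Phi:\QQ\to\free_E$.

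{\em The localisation is a category of free modules.} The class $W$ is closed under sums. The sum functor of $\linK$ is both left and right adjoint to the diagonal, and by \ref{facts}(1) these adjunctions descend to $\QQ$, as do those defining the zero object. So $\QQ$ is semiadditive and $L$ preserves finite sums; hence so does $\bar\Phi$.

The functor from $\linK$ to the homotopy category $h\QQ$ is then cancelling, so it factors through $\QQ_0$. Conversely $\linK\to\QQ_0$ inverts $W$, so it factors through $h\QQ$. The two universal properties and Theorem~\ref{thm:stable} give
\[
h\QQ\simeq\QQ_0\simeq\free_R.
\]
By \ref{facts}(2) there is a fully faithful functor $\iota:\QQ\to\Mod_{E'}$ with image $\free_{E'}$, where $E'$ is the endomorphism ring spectrum of $L1$. We have $\pi_0E'=R$, so $E'$ is rational, and $\pi_0\iota L$ is cardinality. It now suffices to show that the ring map $\phi:E'\to E$ induced by $\bar\Phi$ is an equivalence.

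{\em The functor $\iota L$ preserves homotopy sums.} Its values are free modules, so
\[
\pi_*\iota LX\cong\norm X\otimes_R\pi_*E'
\]
naturally in $X$. The right-hand side preserves homotopy sums, because cardinality does. By \eqref{eq:colim}, so does $\iota L$.

{\em Conclusion.} The restriction of $\iota L$ to $\K$ corresponds to a ring map $\lambda:\Sph[\Omega\K]\to E'$ with $\phi\lambda\simeq\eta$. On $\pi_0$ it is the canonical map $\Z[\Gamma]\to R$. By \ref{facts}(3), there is $\psi:E\to E'$ with $\psi\eta\simeq\lambda$, and $\phi\psi\simeq\id_E$.

The two functors $\iota L$ and $\Phi(-)\otimes_EE'$ preserve homotopy sums and agree on $\K$. By Theorem~\ref{thm:Harpaz} they are equivalent. Since $L$ is a localisation, it follows that
\[
\iota\simeq\bar\Phi(-)\otimes_EE'.
\]
The right-hand side is therefore fully faithful, so $\psi\phi$ is an equivalence. Together with $\phi\psi\simeq\id_E$, this shows that $\phi$ is an equivalence.
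\end{proof}

Using \ref{ring} and Serre's finiteness theorem for the stable stems, we obtain the following, which includes Theorem B.

\begin{cor}
For every $1\le m\le\infty$ and every group of roots of unity $\mu\ne1$, cardinality induces equivalences of $\infty$-categories
\[
\lin^\P_m[W^{-1}]\simeq\vect_\Q,\qquad
\lin^{\Sph_0}_m[W^{-1}]\simeq\vect_\Q,\qquad
\lin^{B\mu}_m[W^{-1}]\simeq\vect_{\Q(\mu)}.
\]
\end{cor}

\section{Exterior powers and determinants}

From now on we work in $\linpm$. Following \cite{KM}, a span $X\xleftarrow{s}M\xrightarrow{t}Y$ carries a sign $\rho_a$ at each $a\in M$, and $\overline M$ is the same span with all signs reversed. The exterior power $\Lambda^kX$ is $X^k/\Sigma_k$, where an arrow $(\sigma;\alpha_1,\ldots,\alpha_k)$ has parity $\sign(\sigma)\prod_i\pari(\alpha_i)$. Exterior powers of spans are formed termwise. For $A:X\spanto X$ one sets $\Det A=\Lambda^nA$, with $n=\#\pi_0X^\circ$.

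\subsection{Rank and inversion}

We first record that the formula $\norm{\Det A}=\det\norm A$ of \cite{KM} extends to all degrees.

\begin{lemma}\label{lem:ext}
There are isomorphisms $\norm{\Lambda^kX}\cong\Lambda^k\norm X$ under which $\norm{\Lambda^kM}=\Lambda^k\norm M$ for every span $M$.
\end{lemma}

\begin{proof}
Choose points $x_1,\ldots,x_n$ representing $\pi_0X^\circ$, with basis vectors $\basis_1,\ldots,\basis_n$. The orientable components of $\Lambda^kX$ are represented by the tuples $(x_{i_1},\ldots,x_{i_k})$ with $i_1<\cdots<i_k$ \cite[Section 4.1]{KM}. Identify the corresponding basis vectors with $\basis_{i_1}\wedge\cdots\wedge\basis_{i_k}$.

For the quotient map $q:X^{*k}\to\Lambda^kX$, the map $\norm{q_!}$ is then the canonical surjection $\norm X^{\otimes k}\to\Lambda^k\norm X$. Indeed, a tuple with a repetition lands in a non-orientable component, and any other tuple is sorted by an arrow whose parity is the sign of the sorting permutation. Since $M^k$ is the pullback of $\Lambda^kM$ along $q$, we have $\Lambda^kM\circ q_!\simeq q_!\circ M^{*k}$. Finally $\norm{M^{*k}}=\norm M^{\otimes k}$, because two-sided fibres, signs and automorphism groups are all multiplicative.
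\end{proof}

\begin{cor}
For any span $M$, the rank of $\norm M$ is less than $k$ if and only if $\Lambda^kM$ is null. For $A:X\spanto X$, exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\Det A$ is null;
\item[(ii)] there is $A':X\spanto X$ such that $A'A+\overline{\id_X}$ and $AA'+\overline{\id_X}$ are both null.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{lem:ext} combined with Theorem A. So (i) says that $\norm A$ is singular. By Theorem A and the fullness of cardinality, (ii) says that $\norm A$ is invertible.
\end{proof}

\subsection{Matrix identities}

\begin{cor}\label{cor:families}
Let $S_t$ be scalars of cardinality zero, depending functorially on $t$ in a finite groupoid $T$. Then there are a null groupoid $N$, a span $V:N\spanto1$, and spans $U_t:1\spanto N$ functorial in $t$, such that $S_t\simeq V\circ U_t$ naturally in $t$.
\end{cor}

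\begin{proof}
Regard $T$ as plain. The Grothendieck construction of the family is a span $S:T\spanto1$ with $S\circ t_!\simeq S_t$, naturally in $t:1\to T$. Its cardinality vanishes on each basis vector. Theorem A gives a factorisation $S\simeq VU$ through a null groupoid, and we put $U_t=U\circ t_!$.
\end{proof}

This applies to any identity between signed counts of structures on a directed graph, with $T$ the groupoid of graphs of a given size. A natural sign-reversing bijection need not exist in the situation of the corollary: take $T=BC_2$, with positive part a free orbit and negative part two fixed points.

\begin{blanko}{Traces.}
For $M:Z\spanto Z$, let $\Tr M$ be the scalar of pairs $(a\in M,\ \alpha:ta\to sa)$, with sign $\rho_a\pari(\alpha)$. Its fibre over $z\in Z$ is the two-sided fibre ${}_zM_z$ with the same signs, so $\norm{\Tr M}$ is the trace of $\norm M$.
\end{blanko}

For the Cayley--Hamilton identity there is a canonical null groupoid. The construction combines the antisymmetriser argument of Razmyslov and Procesi (see \cite{Procesi}) with the decomposition into a path and cycles used by Straubing \cite{Straubing} and Zeilberger \cite{Zeilberger}.

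\begin{prop}
For $A:X\spanto X$ and $k\ge0$, the span
\[
\sum_{j=0}^k(-1)^j\,\Tr(\Lambda^{k-j}A)*A^j
\]
factors canonically through $\Lambda^{k+1}X*\Lambda^kX$, which is null for $k=\#\pi_0X^\circ$. Here $A^j$ is the $j$-fold composite.
\end{prop}

\begin{proof}
Consider the spans
\[
X\leftarrow X\times\Lambda^kA\to\Lambda^{k+1}X*\Lambda^kX\leftarrow X\times\Lambda^kX\to X.
\]
The outer legs are projections. The inner legs are $(x,\underline a)\mapsto((x,t\underline a),s\underline a)$ and $(x',\underline z)\mapsto((x',\underline z),\underline z)$. Give the first span the signs $\prod_i\rho_{a_i}$, and the second trivial signs. These are natural, since the sign of a permutation occurs once in each factor of the middle object.

Write $t_0=x$ and $s_0=x'$, and $t_i=ta_i$ and $s_i=sa_i$ for $1\le i\le k$. Eliminating $\underline z$, we find that the apex of the composite is the quotient, by the relabelling action of $\Sigma_k$, of the groupoid of data
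\[
x,\ x',\ a_1,\ldots,a_k,\qquad\sigma\text{ a permutation of }\{0,\ldots,k\},\qquad\alpha_i:t_i\to s_{\sigma i}\quad(0\le i\le k).
\]
The sign of such a point is $\sign(\sigma)\prod_i\rho_{a_i}\prod_i\pari(\alpha_i)$.

Split this groupoid according to the length $j+1$ of the cycle of $\sigma$ through $0$. The group $\Sigma_k$ permutes the possible such cycles transitively, and the stabiliser of $(0\,1\cdots j)$ is $\Sigma_{k-j}$. The data along this cycle form a point of $A^j$ from $x$ to $x'$, with its sign multiplied by $(-1)^j$. The remaining data, modulo $\Sigma_{k-j}$, form a point of $\Tr(\Lambda^{k-j}A)$ with its sign. So the composite is the stated sum.

For $k=\#\pi_0X^\circ$ the groupoid $\Lambda^{k+1}X$ is null, and hence so is the middle object.
\end{proof}

By Lemma~\ref{lem:ext}, taking cardinality gives the Cayley--Hamilton theorem for $\norm A$.

\begin{thebibliography}{99}

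\bibitem{BD} J.~C. Baez and J. Dolan, {\em From finite sets to Feynman diagrams}, in Mathematics Unlimited---2001 and Beyond, Springer, 2001. arXiv:math/0004133.

\bibitem{BHW} J.~C. Baez, A.~E. Hoffnung and C.~D. Walker, {\em Higher dimensional algebra VII: Groupoidification}, Theory Appl. Categ. 24 (2010), 489--553.

\bibitem{CSY} S. Carmeli, T.~M. Schlank and L. Yanovski, {\em Ambidexterity and height}, Adv. Math. 385 (2021), 107763.

\bibitem{Cisinski} D.-C. Cisinski, {\em Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{GKT} I. G\'alvez-Carrillo, J. Kock and A. Tonks, {\em Homotopy linear algebra}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 293--325.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, {\em Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

\bibitem{Harpaz} Y. Harpaz, {\em Ambidexterity and the universality of finite spans}, Proc. London Math. Soc. 121 (2020), 1121--1170. arXiv:1703.09764.

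\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, {\em Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000), 553--594.

\bibitem{HL} M.~J. Hopkins and J. Lurie, {\em Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem{KR} S. Keidar and S. Ragimov, {\em Semiadditive alternating powers and twisted power operations}, arXiv:2507.04124.

\bibitem{KM} J. Kock and J.~M. M\o ller, {\em Signs in objective linear algebra, exemplified with exterior powers and determinants}, arXiv:2603.19437.

\bibitem{KM2} J. Kock and J.~M. M\o ller, {\em Groupoid $G$-spans and matrices over group rings}, arXiv:2603.20787.

\bibitem{LL} T.~Y. Lam and K.~H. Leung, {\em On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.

\bibitem{HA} J. Lurie, {\em Higher Algebra}, 2017.

\bibitem{SAG} J. Lurie, {\em Spectral Algebraic Geometry}, 2018.

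\bibitem{Procesi} C. Procesi, {\em The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{Ragimov} S. Ragimov, {\em Higher semiadditive character theory}, arXiv:2607.07431.

\bibitem{Straubing} H. Straubing, {\em A combinatorial proof of the Cayley--Hamilton theorem}, Discrete Math. 43 (1983), 273--279.

\bibitem{Zeilberger} D. Zeilberger, {\em A combinatorial approach to matrix algebra}, Discrete Math. 56 (1985), 61--72.

\end{thebibliography}

\end{document}
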